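# Holographic site-resolved detection of a 3D array of ultracold atoms with a photon number independent of its size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We propose a holographic scheme that reads every site of a three-dimensional optical lattice. The atoms are illuminated from the side by a sequence of plane waves, and an off-axis hologram of each exposure is recorded through one objective. For fixed point dipoles and shot-noise-limited detection, we prove that the number of photons each atom must scatter does not grow with the width of the array, its number $L$ of planes, or its filling. Hoffmann et al. simulated a fidelity above 99.5% at 150 photons per atom for one plane of $11\times11$ sites. With the same aperture, wavelength, spacing and quantum efficiency, 120 photons guarantee 99.5% for any $L$, while an isolated atom would need 86. Order $L$ holograms are necessary and sufficient. With an in-phase reference, 53 photons suffice for a single plane of any width, and 30 for a 3D array viewed through two objectives.

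## 1 Introduction

Quantum gas microscopes show which sites of an optical lattice are occupied [1,2]. They usually collect fluorescence from one plane, and the thousands of photons scattered by each atom make simultaneous cooling necessary. Hoffmann, Deissler, Limmer and Hecker Denschlag [3] proposed recording an off-axis hologram of the coherently scattered light instead. Their simulation of 50 atoms on $11\times11$ sites gave a fidelity above 99.5% with about 150 photons per atom. A later experiment, with holes in a mask replacing the atoms, reached 96% with about 200 photons per hole [4]. Interferometric readout has recently also been studied for a single moving atom [5] and for cavity arrays [6].

Thick samples are harder, because atoms out of focus add both cross-talk and shot noise to a fluorescence image. Existing methods use a large lattice spacing [7], sequential exposures of two planes [8], repeated images at different focal positions [9], or depth-dependent images of sparse samples [10]. In-line holography has located sparse atomic clouds in three dimensions [11]. To our knowledge, no size-independent photon budget has been established for a densely filled 3D lattice.

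Here we prove such a budget within the point-dipole model of Ref. [3]. Two older ideas underlie the scheme. One is diffraction tomography, in which the illumination angle is varied to sample three-dimensional Fourier space [12]. The other is dose fractionation, according to which a 3D reconstruction need not cost more dose than one projection of equal significance [13]. Neither guarantees a stable reconstruction from finitely many frames through a finite aperture. We supply this guarantee, with explicit constants and corresponding lower bounds. All results are analytical.

Section 2 presents the scheme and the main result. Section 3 derives a bound on the reconstruction noise. Section 4 evaluates it, treats other lattices, proves the lower bounds and examines imperfections. Section 5 summarizes.

## 2 Detection scheme

Consider any finite set of sites $\mathbf r_j=(\boldsymbol\rho,lc)$, with $\boldsymbol\rho\in a\mathbb Z^2$ and $l=0,\dots,L-1$. Their occupations are $n_j\in\{0,1\}$. An objective with $\mathrm{NA}=\sin\vartheta$ looks along the $z$ axis. A camera of quantum efficiency $Q$ records the interference of the collected light with a strong, tilted reference beam in the pupil plane.

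The probe is a plane wave of wavelength $\lambda=2\pi/k$, polarized along $y$. In frame $m=0,\dots,M-1$ it propagates along

$$
\mathbf u_m=(\cos\alpha_m,0,\sin\alpha_m),\qquad \alpha_m=-\alpha_0'+\frac{2m\alpha_0'}{M},\qquad \sin\alpha_0'=\frac{\lambda}{2c}. \tag{1}
$$

Below we write $\alpha_*=\alpha_0'$ for the half-angle of this fan. We require $\vartheta+\alpha_*<\pi/2$, so the probe never enters the objective. Each atom scatters on average $N/M$ photons per frame into the full solid angle, and $N$ in total.

The fan is chosen so that the phase difference between neighbouring planes advances by exactly $2\pi$ during the scan. This allows the planes to be separated linearly. The shot noise comes from the reference beam, so additional atoms add none.

Let $\eta$ be the collected fraction of the scattered light and $\Phi$ the standard normal distribution function.

**Result 1.** *Take the parameters of Ref. [3], $\lambda=671$ nm, $a=1\,\mu$m, $\mathrm{NA}=0.71$ and $Q=0.8$, with $c=a$ and $M=10L$. In the model of Sec. 3.1, for every width, every $L$ and every occupation pattern, each site is misidentified with probability*

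$$
\varepsilon_j\le\Phi\!\left(-\sqrt{\frac{Q\eta N}{2V}}\right),\qquad V=1.39. \tag{2}
$$

*This is below 0.5% at $N=120$. An isolated atom corresponds to $V=1$.*

## 3 Theoretical description

### 3.1 Coherent light scattering

The atoms are fixed Hertzian dipoles that respond linearly and independently. The objective is aplanatic and free of aberrations over the sample. The reference has the local polarization of the scattered light. The lattice position and the probe–reference phase of each frame are known. Section 4.5 examines departures from this model.

A pupil point corresponds to a unit scattering direction $\mathbf s$ with $|\mathbf s_\perp|<\mathrm{NA}$. The dipole pattern per area $d^2s_\perp$ and its integral over the pupil are

$$
W(\mathbf s)=W_0\frac{1-s_y^2}{s_z},\qquad W_0=\frac{3}{8\pi},\qquad \eta=\frac{4-3\cos\vartheta-\cos^3\vartheta}{8}. \tag{3}
$$

Normalized so that its squared modulus is a density of detected photons, the field of a pattern $n$ in frame $m$ is

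$$
A_m[n](\mathbf s)=\sqrt{\frac{QNW(\mathbf s)}{M}}\sum_j n_j\,e^{ik(\mathbf u_m-\mathbf s)\cdot\mathbf r_j}. \tag{4}
$$

### 3.2 Interference and reconstruction

With a reference $\mathcal R e^{i\mathbf K\cdot\mathbf s_\perp}$, the camera counts are Poissonian with density $|\mathcal R e^{i\mathbf K\cdot\mathbf s_\perp}+A_m|^2$. Subtract $\mathcal R^2$ and divide by $\mathcal R$. For large $\mathcal R$, this leaves $2\,\mathrm{Re}(A_me^{-i\mathbf K\cdot\mathbf s_\perp})$ plus real Gaussian white noise of unit density. If the two sidebands are well separated and resolved by the camera, demodulation gives

$$
Y_m=A_m[n]+\xi_m. \tag{5}
$$

Here the $\xi_m$ are independent, circular complex Gaussian white noises of unit density.

We estimate $n$ by the real vector $\hat n$ that minimizes $\sum_m\int|Y_m-A_m[\hat n]|^2d^2s_\perp$ over the part of the pupil that is used. Define the quadratic form

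$$
E(y)=\sum_m\int|A_m[y]|^2\,d^2s_\perp \tag{6}
$$

for real $y$. If it is positive definite, $\hat n$ is unbiased and Gaussian. Its covariance is half the inverse of the matrix of $E$, so

$$
\operatorname{Var}\hat n_j=\frac12\max_{y\ne0}\frac{y_j^2}{E(y)}. \tag{7}
$$

A threshold at $1/2$ gives $\varepsilon_j=\Phi[-1/(2\sqrt{\operatorname{Var}\hat n_j})]$. Equation (2) therefore follows from $\operatorname{Var}\hat n_j\le V/(2Q\eta N)$.

### 3.3 Sampling along the optical axis

We need the following inequality, which is of a type familiar from irregular sampling [14].

**Lemma.** *Let $\psi_0<\dots<\psi_M=\psi_0+2\pi$ have gaps at most $\delta$, and define the cyclic weights $\omega_m=(\psi_{m+1}-\psi_{m-1})/4\pi$. If $\delta(L-1)/2\pi\le g<1$, then every $T(\psi)=\sum_{l=0}^{L-1}X_le^{il\psi}$ satisfies*

$$
\sum_{m=0}^{M-1}\omega_m|T(\psi_m)|^2\ge(1-g^2)^2\sum_l|X_l|^2. \tag{8}
$$

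*Proof.* Set $f=e^{-i(L-1)\psi/2}T$ and use the root-mean-square norm on $[\psi_0,\psi_M]$. Then $\|f\|^2=\sum_l|X_l|^2$ and $\|f''\|\le\frac14(L-1)^2\|f\|$.

Let $h$ be the piecewise linear interpolant of $f$. On each interval, $f-h$ vanishes at both ends and has second derivative $f''$. Its sine expansion gives $\|f-h\|\le(\delta/\pi)^2\|f''\|\le g^2\|f\|$. Hence $\|h\|\ge(1-g^2)\|f\|$.

Finally, $|h|^2$ is convex on each interval. The trapezoidal rule therefore overestimates its integral, and the left side of Eq. (8) is at least $\|h\|^2$. ∎

### 3.4 Fourier analysis of the fan

Put $b=\lambda/a$ and $\bar u=(1+\cos\alpha_*)/2$. Let $D$ be a disc $|\mathbf t|\le R$ with

$$
b/\sqrt2<R\le\mathrm{NA}-(1-\cos\alpha_*)/2 .
$$

At probe angle $\alpha$ we use the pupil points

$$
\mathbf s_\perp=\mathbf t+(\cos\alpha-\bar u)\,\mathbf e_x,\qquad \mathbf t\in D. \tag{9}
$$

These lie in the pupil, and the transverse momentum transfer at fixed $\mathbf t$ is the same in all frames. For a pattern $y$, the sum in Eq. (4) becomes $T(\psi)=\sum_lX_le^{il\psi}$, where

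$$
X_l(\mathbf t)=\sum_{\boldsymbol\rho}y_{\boldsymbol\rho l}\,e^{-ik(\mathbf t-\bar u\mathbf e_x)\cdot\boldsymbol\rho},\qquad \psi=kc(\sin\alpha-s_z).
$$

At fixed $\mathbf t$, $s_z$ is even in $\alpha$. Thus $\psi(\alpha_*)-\psi(-\alpha_*)=2kc\sin\alpha_*=2\pi$ exactly. Since $ds_z/d\alpha=s_x\sin\alpha/s_z$, we have $\psi'=kc(\cos\alpha-s_x\sin\alpha/s_z)$. With $p=\sqrt{1-t_y^2}=\sqrt{s_x^2+s_z^2}$, this gives

$$
0<\frac{\cos(\vartheta+\alpha_*)}{\cos\vartheta}\le\frac{\psi'}{kc}\le\frac{p}{s_z}\le\frac1{\cos\vartheta}. \tag{10}
$$

The frames therefore sample $T$ once around the circle. Their angular step satisfies $kc\,\Delta\alpha=2\pi\kappa/M$, with $\kappa=\alpha_*/\sin\alpha_*$. The Lemma applies with

$$
g=\frac{\kappa(L-1)}{M\cos\vartheta},\qquad \gamma=(1-g^2)^2,
$$

provided $g<1$. Writing $\mathbf s_m$ for the point (9) in frame $m$, we obtain

$$
E(y)\ge QN\gamma\int_Dw(\mathbf t)\sum_l|X_l(\mathbf t)|^2d^2t,\qquad w(\mathbf t)=\min_m\frac{W(\mathbf s_m)}{M\omega_m}. \tag{11}
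$$

The $X_l$ have period $b$ in both components of $\mathbf t$. Choose any real function $\chi$ supported on $D$ with $\sum_{\mathbf G\in b\mathbb Z^2}\chi(\mathbf t+\mathbf G)=1$. Fourier inversion gives

$$
y_{\boldsymbol\rho l}=b^{-2}\int_D\chi\,X_l\,e^{ik(\mathbf t-\bar u\mathbf e_x)\cdot\boldsymbol\rho}\,d^2t .
$$

By the Cauchy–Schwarz inequality, $y_{\boldsymbol\rho l}^2\le b^{-4}\int_D\chi^2/w\,\int_Dw|X_l|^2$. Combining this with Eqs. (7) and (11),

$$
\operatorname{Var}\hat n_j\le\frac{V}{2Q\eta N},\qquad V=\frac{\eta}{\gamma b^4}\int_D\frac{\chi^2}{w}\,d^2t. \tag{12}
$$

The width and the filling of the array do not appear.

To bound $w$, note that $|d\ln s_z/d\alpha|\le\sin\vartheta\sin\alpha_*/\cos^2\vartheta$. Equation (10) on the two intervals adjacent to frame $m$ then gives $M\omega_m\le\kappa p\,e^{\zeta}/s_{m,z}$. This includes $m=0$, because $s_z$ has the same value at both ends of the fan. Hence

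$$
w\ge\frac{W_0\,p}{\kappa}\,e^{-\zeta},\qquad \zeta=\frac{2\alpha_*\sin\vartheta\sin\alpha_*}{M\cos^2\vartheta}. \tag{13}
$$

## 4 Photon budget

### 4.1 Parameters and evaluation

The parameters of Result 1 give

$$
b=0.671,\quad \alpha_*=0.34214,\quad \cos\vartheta=0.70420,\quad \eta=0.19227,
$$

as well as $\kappa<1.020$ and $\eta/(W_0b^2)<3.578$. We may take $R=0.68$. For $M=10L$ we have $g^2\le0.021(1-1/L)^2$ and $\zeta\le0.033/L$. Thus, for every $L\ge1$,

$$
\gamma e^{-\zeta}\ge1-0.042(1-1/L)^2-0.033/L\ge0.958. \tag{14}
$$

Let $\nu(\mathbf t)$ be the number of points of $\mathbf t+b\mathbb Z^2$ in $D$, and choose $\chi=1/\nu$. Since $R>b$, we have $\nu\ge2$. Since $2R<\sqrt5\,b$, we have $\nu\le5$.

Write $\langle\cdot\rangle$ for the average over one cell and set $r=R/b$. Then $\langle\nu\rangle=\pi r^2=3.2264$. The second factorial moment is a sum of overlap areas of shifted discs:

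$$
\langle\nu(\nu-1)\rangle=4\,[S(1)+S(\sqrt2)+S(2)],\qquad S(d)=2r^2\arccos\frac d{2r}-\frac d2\sqrt{4r^2-d^2}.
$$

The three areas are $1.2851$, $0.6136$ and $0.0059$, so $\langle\nu^2\rangle=10.8448$. For integers $\nu\ge2$, both $(\nu-2)(\nu-3)(\nu-4)$ and $(\nu-3)(\nu-4)$ are nonnegative. Therefore

$$
\langle1/\nu\rangle\le\frac{\langle\nu^2-9\nu+26\rangle}{24}<0.3254,\qquad
\langle\mathbb 1_{\nu=2}\rangle\le\frac{\langle(\nu-3)(\nu-4)\rangle}{2}<0.130. \tag{15}
$$

Convexity in $t_y^2$ gives $1/p\le1+0.364\,t_y^2/R^2$. Because $\nu$ is symmetric under $t_x\leftrightarrow t_y$, we may replace $t_y^2$ by $|\mathbf t|^2/2$ under the integral. In that term we use $\nu^{-2}\le\frac19+\frac5{36}\mathbb 1_{\nu=2}$ and find

$$
\frac1{b^2}\int_D\frac{d^2t}{\nu^2p}\le\langle1/\nu\rangle+0.182\left(\frac{\langle\nu\rangle}{18}+\frac5{18}\langle\mathbb 1_{\nu=2}\rangle\right)<0.3647. \tag{16}
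$$

Equations (12)–(16) yield

$$
V\le\frac{3.578\times1.020\times0.3647}{0.958}<1.39 .
$$

At $N=120$ the square root in Eq. (2) exceeds $2.576$, and $\Phi(-2.576)<0.005$. This proves Result 1.

At $N=150$ the guaranteed fidelity is 99.8%. By a union bound, $N=650$ reads all $10^6$ sites of a $100^3$ lattice without any error with probability above 99%.

The penalty $V$ tends to one as $\lambda/a$, $\lambda/c$ and $L/M$ tend to zero at fixed NA. To see this, take the largest allowed $R$ and $\chi=w/\sum_{\mathbf G}w(\mathbf t+\mathbf G)$. Then $\gamma\to1$, $M\omega_m\to1$ and $w\to W$ uniformly. The Riemann sums $b^2\sum_{\mathbf G}w(\mathbf t+\mathbf G)$ tend uniformly to $\eta$, so Eq. (12) gives $V\to1$.

### 4.2 Other lattice spacings

For denser lattices we allow arbitrary probe directions, with dipoles that follow the probe polarization. Let $\mathcal K$ be the set of vectors $\pm(\mathbf s-\mathbf u)$, where $\mathbf s$ lies in the open pupil and $\mathbf u\ne\pm\mathbf s$ is a unit vector. Let $\Lambda=b\mathbb Z^2\times(\lambda/c)\mathbb Z$ be the reciprocal lattice in units of $k$.

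**Result 2.**

*(i) If $\mathcal K+\Lambda=\mathbb R^3$, then at most $CL$ plane waves give $\operatorname{Var}\hat n_j\le C/(QN)$ at every site. The constant $C$ depends only on $\lambda/a$, $\lambda/c$ and NA.*

*(ii) This condition holds whenever $a>\lambda/(2\,\mathrm{NA})$ and $c\ge\lambda/(4\cos\vartheta)$.*

*(iii) If $\mathcal K+\Lambda$ is not dense, then at fixed $N$ no plane-wave sequence gives an unbiased linear estimate whose variance stays bounded as the array grows.*

*Proof of (i).* Fix a point $\mathbf q=\mathbf s-\mathbf u$ of $\mathcal K$. There is a great circle $\mathbf u(\alpha)$ through $\mathbf u$ with $\mathbf s\cdot\mathbf u'\ne0$. Moving along it at fixed $\mathbf q_\perp$ gives $dq_z/d\alpha=-\mathbf s\cdot\mathbf u'/s_z\ne0$. Hence $\mathbf q$ lies in a small open box with the following property. For every $\mathbf q_\perp$ in its base, one fixed arc of probe directions sweeps $q_z$ through the height of the box at bounded speed, while $\mathbf s$ stays in the pupil.

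The modulus of the Fourier transform of a real lattice pattern is even and $\Lambda$-periodic. The same arc therefore also serves the reflected and translated boxes. By compactness, a finite number $J$ of arcs serves a whole cell.

Place $M'$ equally spaced probes on each arc, so that $M=JM'$. For every $\mathbf q_\perp$, the sampled phases $kcq_z$ leave gaps of at most $\delta=C'/M'$ on the circle, with $C'$ independent of the array. Choose $M'$ as a fixed multiple of $L$ such that the Lemma applies with $g=1/2$. Since $\omega_m\le\delta/2\pi$, the sum of $|T|^2$ over these samples is at least $(9\pi M'/8C')\sum_l|X_l|^2$.

Polarize each probe perpendicular to $z$, so that $W\ge W_0\cos^2\vartheta$. Integrating over $\mathbf q_\perp$ uses each datum at most twice. Parseval's identity gives

$$
E(y)\ge\frac{9\pi W_0b^2\cos^2\vartheta}{16JC'}\,QN\,\|y\|^2,
$$

and Eq. (7) completes the proof.

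*Proof of (ii).* By translation and reflection, take $0\le q_z\le\lambda/2c\le2\cos\vartheta$. Then $h=2q_z\cos\vartheta-q_z^2\ge0$. At the two rim points $\mathbf s_\pm$ of the pupil in the vertical plane through $\mathbf q$,

$$
|\mathbf s_\pm-\mathbf q|^2-1=q_\perp^2-h\mp2q_\perp\mathrm{NA}.
$$

These values have opposite signs in the annulus $\bigl|q_\perp-\sqrt{h+\mathrm{NA}^2}\bigr|<\mathrm{NA}$. There, some $\mathbf s$ between the rim points makes $\mathbf u=\mathbf s-\mathbf q$ a unit vector. The opposite signs exclude $\mathbf q=0$ and $|\mathbf q|=2$, so $\mathbf u\ne\pm\mathbf s$ and $\mathbf q\in\mathcal K$.

The annulus has width $2\,\mathrm{NA}>b$, so it meets every translate of $b\mathbb Z^2$. Indeed, the point of the translate nearest the origin lies inside the outer radius, and outward steps of length $b$ cannot jump over the annulus.

*Proof of (iii).* Choose a smooth, even, nonnegative, $\Lambda$-periodic function that vanishes on $\mathcal K$ but not everywhere. Its Fourier coefficients $y_j$ are real, have $y_0>0$, and decay faster than any power. This infinite pattern sends no light into the pupil. Its truncation to a cube therefore has $E\le QN(\sum_{\rm outside}|y_j|)^2$. By Eq. (7), the variance at the central site diverges with the size of the cube. Least squares has the smallest variance among unbiased linear estimates. ∎

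For the optics of Result 1, part (ii) covers $a\ge473$ nm and $c\ge239$ nm, including the common 532 nm cubic lattice. Thus any lattice whose planes satisfy the Abbe condition, and are at least $\lambda/(4\cos\vartheta)$ apart, can be read at a size-independent cost. We have not evaluated $C$ in this generality. Part (iii) does not exclude nonlinear decoders that exploit the integer occupations.

### 4.3 Lower bounds

**Result 3.** *Let the occupations be independent and equally likely to be 0 or 1. Let the probe sequence be fixed in advance, with dipoles perpendicular to $z$. For every decoder of off-axis holograms:*

*(i) $\varepsilon_j\ge\Phi(-\sqrt{Q\eta N/2})$.*

*(ii) If $M$ plane waves achieve a mean error at most $\varepsilon<1/2$ on arbitrarily wide square slabs of $L$ planes, then*

$$
Q\eta N\ge\frac{4M\mu}{L}\left[\exp\frac{L\,(\ln2-H(\varepsilon))}{M\mu}-1\right],\qquad \mu=\frac{\pi\,\mathrm{NA}^2}{b^2}, \tag{17}
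$$

*where $H$ is the binary entropy in nats.*

*Proof.* For (i), reveal all other occupations to the decoder. The two remaining signals differ by a vector of squared norm $Q\eta N$, and the noise along it has variance $1/2$. The optimal test has the stated error.

For (ii), Fano's inequality requires the holograms to carry at least $L(\ln2-H(\varepsilon))$ nats per column of sites. The occupations have covariance $I/4$, and Gaussian inputs maximize the information at given covariance. The total information is therefore at most $\ln\det(I+B/4)$, where $B$ is the Gram matrix of the single-atom fields.

The matrix $B$ is block Toeplitz in $\boldsymbol\rho$. Its $L\times L$ symbol at transverse frequency $\mathbf q_\perp$ is a sum of rank-one terms, one for each frame and each alias of $\mathbf q_\perp$ in the pupil. The mean rank is thus at most $M\mu$, and the mean trace is $LQ\eta N$.

Szegő's theorem for bounded Hermitian block symbols [15] states that $\operatorname{tr}f(B)$ per column tends to the mean of $\operatorname{tr}f(\text{symbol})$ for continuous $f$. A symbol of rank $d$ and trace $\tau$ contributes at most $d\ln(1+\tau/4d)$. This function is jointly concave and increases with $d$. The information per column is therefore asymptotically at most $M\mu\ln[1+LQ\eta N/(4M\mu)]$, which gives Eq. (17). ∎

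With the parameters of Result 1, part (i) requires $N>86$ for 99.5%. No off-axis scheme of this kind can improve Eq. (2) by more than a factor 1.39 in photon number, even for one atom.

Part (ii) shows that a bounded $N$ forces $M$ to grow in proportion to $L$. With a single hologram the cost is exponential in $L$. For a wide slab of 50 planes it already exceeds $2\times10^4$ photons per atom.

### 4.4 Comparison with the single-hologram scheme

The simulation of Ref. [3] includes speckle and read-out noise, uses part of the pupil, and thresholds the modulus of the reconstruction. Our figures refer to the shot-noise limit and use the known phase. Within that limit, an in-phase reference gives a further gain. Its factor of two over off-axis detection is standard (see, e.g., Ref. [11]).

*One plane.* Use a single probe at normal incidence, as in Ref. [3]. Then $A(-\mathbf s_\perp)=A(\mathbf s_\perp)^*$, so the field in the image plane is real. An in-phase reference measures it with noise density $1/4$, which halves the variance (7). The derivation of Eq. (12) applies with $w=W$ and $\gamma=1$.

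Symmetrizing $W_0/W$ under $s_x\leftrightarrow s_y$ and using convexity bounds it by $(s_z+1/s_z)/2<1.049$ on $D$. Hence $V\le3.578\times0.3254\times1.049<1.222$. The error is at most $\Phi(-\sqrt{Q\eta N/V})$, which is below 0.5% at $N=53$.

*Three dimensions, two objectives.* Add an opposite objective, as in 4Pi microscopy [16]. Replace each probe by two frames with standing waves $\sqrt2\cos(k\mathbf u_m\cdot\mathbf r)$ and $\sqrt2\sin(k\mathbf u_m\cdot\mathbf r)$, each with nominal exposure $N/2M$. Every atom still scatters $N$ photons.

The illumination is real, so the fields in directions $\pm\mathbf s$ are complex conjugates. A beam splitter turns them into $\sqrt2\,\mathrm{Re}A$ and $i\sqrt2\,\mathrm{Im}A$. In-phase detection of both outputs measures $A$ with complex noise density $1/4$.

The combinations $(Y_{\cos}\pm iY_{\sin})/\sqrt2$ are independent data sets for the fan and its mirror image. Each is equivalent to Eq. (5) with $2N$ photons. Averaging the two estimates gives Eq. (2) with $N$ replaced by $4N$.

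| Sample | Detection | Photons per atom for 99.5% |
|---|---|---|
| $11\times11$ sites [3] | off-axis | about 150 (simulated) |
| one plane, any width | in-phase | 53 suffice |
| any width and thickness | off-axis | 120 suffice, more than 86 needed |
| any width and thickness | in-phase, two objectives | 30 suffice |

### 4.5 Vibrations, multiple scattering and recoil

We return to the setting of Result 1, using only the data (9). Equations (11), (13) and (14), with $\nu\ge2$ and $p\ge0.733$, bound $E$ from below.

For an upper bound we use the large sieve inequality [17]. For phases at least $\delta_0$ apart on the circle, it states that $\sum_m|T(\psi_m)|^2\le(L+2\pi/\delta_0)\sum_l|X_l|^2$. Equation (10) gives $2\pi/\delta_0<1.63M$. With $\nu\le5$ and $W\le W_0/\cos\vartheta$, we obtain

$$
0.38\,Q\eta N\,\|y\|^2\le E(y)\le3.5\,Q\eta N\,\|y\|^2. \tag{18}
$$

The condition number is below ten at every size. Since least squares is a projection, an error $\delta Y$ in the data shifts the estimate by

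$$
\|\delta\hat n\|^2\le\frac{\|\delta Y\|^2}{0.38\,Q\eta N}. \tag{19}
$$

*Vibrations.* Phase errors of at most $\varphi$ per frame give $\|\delta Y\|^2\le\varphi^2E(n)$. The root-mean-square shift per site is then below $3.1\varphi$, whatever the size of the array.

*Multiple scattering.* Let $\Gamma$ be the linewidth and $\Delta$ the detuning. An atom at distance $r\ge\lambda/2$ radiates a field of at most $3\Gamma/(4|\Delta|kr)$ times its own driving field. Define

$$
\beta=\frac{3\Gamma}{4|\Delta|}\max_j\sum_{i\ne j}\frac1{k|\mathbf r_i-\mathbf r_j|}.
$$

For $\beta<1$, the Neumann series of the coupled-dipole equations changes each dipole by a relative amount of at most $\beta'=\beta/(1-\beta)$.

Apply the Cauchy–Schwarz inequality across planes and Parseval's identity within them. For $N_A$ atoms this gives $\|\delta Y\|^2\le2Q\eta N\,L\beta'^2N_A$. The root-mean-square shift is therefore below $2.3\sqrt L\,\beta'$.

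For a cube, $\beta=O(L^2\Gamma/|\Delta|)$, so $|\Delta|\gg\Gamma L^{5/2}$ suffices. This worst-case condition raises the required probe intensity or exposure time. It leaves the required number of scattered photons unchanged.

*Recoil.* Suppose the atoms move about their sites independently and with identical statistics. In Eq. (4), each acquires a frame-averaged factor $e^{ik(\mathbf u_m-\mathbf s)\cdot\delta\mathbf r_j}$. Let its mean have modulus at least $F$ and its variance be at most $v$.

The mean can be included in the model, at a cost of at most $F^{-2}$ in photon number. The fluctuations add in power, so Eq. (19) bounds their mean-square contribution per site by $2.7v/F^2$. Neither effect grows with the array.

The size of $F$ nevertheless matters, because side illumination transfers more momentum than forward scattering. The following is an estimate, not a bound. In a harmonic trap with Lamb–Dicke parameter $\ell$, an atom starting in the ground state gains about $1.4\ell^2N$ quanta along $x$ and $0.4\ell^2N$ along $z$. For a typical scattering vector, $-\ln F^2\approx2\ell^2+3.6\ell^4N$ at the end of the scan.

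At $N=120$ this is $0.06$ for $\ell=0.1$, but $1.3$ for the lithium lattice of Ref. [3], where $\ell=0.23$. For that lattice we expect the single-objective fan to need tighter confinement or cooling between frames. At $N=30$ the estimate is $0.4$. The planar variant keeps the forward geometry of Ref. [3] and scatters about a third as many photons.

## 5 Conclusion

Holographic detection of fixed point scatterers extends from one plane to a three-dimensional lattice of any size and filling, with a photon number per atom that does not grow with the array. For the optics of Ref. [3], 120 photons guarantee a fidelity of 99.5%, within a factor 1.39 of the isolated-atom limit for off-axis detection. Order $L$ holograms achieve this, and no smaller order can.

These are shot-noise figures for ideal optics, and the mask experiment of Ref. [4] needed about ten times more photons than its own simulation. A mask with several layers would allow a first test of the fan. For atoms, the main remaining task is to optimize the probe directions in the presence of recoil.

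## References

1. W. S. Bakr et al., Nature **462**, 74 (2009).
2. J. F. Sherson et al., Nature **467**, 68 (2010).
3. D. K. Hoffmann, B. Deissler, W. Limmer, J. Hecker Denschlag, Appl. Phys. B **122**, 227 (2016); arXiv:1605.02901.
4. S. Kölle, M. Jäger, M. Müller, W. Schoch, W. Limmer, J. Hecker Denschlag, arXiv:2305.13202.
5. M. Jang, J. Hwang, M. Kim, S. Park, D. Kim, arXiv:2611.13799.
6. B. McGimpsey, M. Jaffe, arXiv:2610.15827.
7. K. D. Nelson, X. Li, D. S. Weiss, Nat. Phys. **3**, 556 (2007).
8. P. M. Preiss et al., arXiv:1504.05250.
9. O. Elíasson et al., arXiv:1912.03079.
10. T. Legrand et al., arXiv:2312.05341.
11. X. Huang, Y. Wang, J. Zhao, S. Wu, arXiv:2405.09117.
12. E. Wolf, Opt. Commun. **1**, 153 (1969).
13. R. Hegerl, W. Hoppe, Z. Naturforsch. **31a**, 1717 (1976).
14. K. Gröchenig, Math. Comp. **59**, 181 (1992); H. G. Feichtinger, K. Gröchenig, in *Wavelets: Mathematics and Applications* (CRC Press, 1994).
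15. P. Tilli, Linear Multilinear Algebra **45**, 147 (1998).
16. S. Hell, E. H. K. Stelzer, J. Opt. Soc. Am. A **9**, 2159 (1992).
17. H. L. Montgomery, R. C. Vaughan, Mathematika **20**, 119 (1973).
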